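\documentclass[5p]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\unit}[1]{\,\mbox{#1}}

\begin{document}

\title{A Symmetry Approach to Cancelling Optomechanical Parametric Instabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a symmetry which sets the parametric gain of every mechanical mode of an interferometer to zero, at any frequency and any power. It is realized by reflecting two beams from mirrors which have a plane of symmetry, with one beam in a near-concentric cavity and the other in its near-planar dual. Within the usual paraxial model the cancellation is exact, and it survives recycling, diffraction at apertures and finite vibration amplitude. For modes of distinct frequency and quality factor $Q$, the collective instability which remains has a threshold power proportional to $Q^{-1/2}$ rather than $Q^{-1}$. Taking the optical parameters of Advanced LIGO as an example, we give the required mirror radii and bound the gain left by imperfect symmetry.
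\end{abstract}

\maketitle

\section{Introduction}

Parametric instabilities (PI), predicted in \cite{Braginsky2001}, have now been seen both in gravitational-wave detectors \cite{Evans2015} and in table-top cavities \cite{Maisenbacher2026}. Evans, Barsotti and Fritschel \cite{Evans2010} showed how to compute the parametric gain $\R_m$ of a mechanical mode in any interferometer, and found 32 potentially unstable modes of an Advanced LIGO test-mass. The remedies developed since then either act on selected resonances \cite{Blair2017,Hardwick2020,Pan2026}, or lower the gain by a finite factor through added mechanical or optical loss \cite{Biscans2019,Matsko2016}.

It was noticed early that damping by the upper scattering sideband can cancel the gain due to the lower one \cite{Kells2002}. In an ordinary cavity, however, this fails for the higher order modes (HOMs) which cause PI \cite{Braginsky2002}. We show how to make the cancellation hold for all optical and mechanical modes at once. To do so we write the gain of \cite{Evans2010} as the diagonal of a matrix, derive a selection rule for that matrix, and satisfy the rule by means of the known duality between near-planar and near-concentric cavities \cite{Gordon1964,Agresti2012}. No damping or sensing of the mechanical modes is involved, and their frequencies need not be known.\footnote{Related ideas, in particular the cancellation of optical springs by paired carriers, are discussed in \ref{sec:Comparison}.}

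\section{Parametric Gain and Symmetry}
\label{sec:PI}

Our physical model is that of \cite{Evans2010}. The light is classical and paraxial, with carrier $e^{i\omega_0 t}$ and wavenumber $k = 2\pi/\lambda_0$, and corrections of relative order $\omega_m/\omega_0$ are dropped. A mirror couples to the light through the normal displacement of its reflecting surface, and feels a pressure $2|E|^2/c$ from the field $E$ leaving that surface. The word ``exact'' below refers to this model. We are concerned with the internal modes of the mirrors, and take their positions and angles to be held fixed.

Instead of expanding the field in HOMs, we collect its transverse profiles $E_x(\vec r,t)$ at all of the field evaluation points $x$ into one vector $E$. The inner product is
\begin{equation}
\langle E, \tilde E\rangle = \sum_x \iint E_x^\ast \tilde E_x \, d\vec r .
\end{equation}
Let the operator $\W$ carry each field to the next optic and through or off it, and let $\tau_x$ be the travel times. Then
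\begin{equation}
\label{eqn:field}
E(t) = e^{-2ik \sum_m A_m(t) u_m} \left[ \W E_{del}(t) + E_{in} \right]
\end{equation}
where $E_{del}$ has components $E_x(t-\tau_x)$ and $E_{in}$ is the laser input. The index $m$ runs over the mechanical modes of all of the mirrors. Each has amplitude $A_m$ and real surface displacement $u_m(\vec r)$, which acts by multiplication on the fields leaving its mirror and is zero elsewhere. Modes are normalized so that their effective mass is the mirror mass $M$. The force on mode $m$ is
\begin{equation}
\label{eqn:force}
F_m = \frac{2}{c} \langle E, u_m E \rangle .
\end{equation}

We assume that every step has some loss, however small, so that $\|\W\|<1$. In terms of the Laplace variable $s$, the scattering operator and the optical response are
\begin{equation}
\mathbb{S}(s) = \W \, \mathrm{diag}(e^{-s\tau_x}), \quad
\mathbb{G}(s) = \left[ \mathbb{I} - \mathbb{S}(s) \right]^{-1}
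\end{equation}
and $\mathbb{G}$ is analytic and bounded for $\re s \ge 0$. The pump field is $E_0 = \mathbb{G}(0) E_{in}$.

Mode $m$ scatters the pump into the profile $v_m = u_m E_0$. To first order, equation \ref{eqn:field} gives
\begin{equation}
\delta E = -2ik \, \mathbb{G}(s) \sum_{m} v_m A_m .
\end{equation}
The change in $F_m$ is $(2/c) \langle v_m, \delta E\rangle$ plus its complex conjugate. Since conjugation in the time domain takes a transform $f(s)$ to $f(s^\ast)^\ast$, the equations of motion are
\begin{equation}
\label{eqn:motion}
M \Big( s^2 + \frac{\omega_m}{Q_m} s + \omega_m^2 \Big) A_m
 + \sum_{m'} K_{mm'}(s) A_{m'} = 0
\end{equation}
with the optical spring matrix
\begin{align}
K_{mm'}(s) &= \frac{4ik}{c} \left[ G_{mm'}(s) - G_{mm'}(s^\ast)^\ast \right] \label{eqn:K} \\
G_{mm'}(s) &= \langle v_m, \mathbb{G}(s) v_{m'} \rangle . \nonumber
\end{align}

The parametric gain comes from the diagonal of this matrix,
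\begin{align}
\R_m &= -\frac{Q_m}{M\omega_m^2} \, \im K_{mm}(i\omega_m) \nonumber \\
 &= \frac{8\pi Q_m}{M \omega_m^2 c \lambda_0} \,
 \re \! \left[ G_{mm}(-i\omega_m) - G_{mm}(i\omega_m) \right] . \label{eqn:R}
\end{align}
When the HOMs do not mix, $G_{mm}(\pm i\omega_m) = P \sum_n G_n^\pm B_{m,n}^2$, where $P$ is the power on the mirror, $B_{m,n}$ is the overlap with the $n^{th}$ HOM, and $G_n^\pm$ are the sideband transfer coefficients. This is the formula of \cite{Evans2010}.\footnote{Our prefactor $8\pi$ is that of \cite{Evans2015}, where the preprint of \cite{Evans2010} has $4\pi$. The difference has no bearing on the cancellation.}

We now introduce the symmetry. An operator $\Theta$ is antiunitary if it is a unitary operator combined with complex conjugation, so that $\langle \Theta E, \Theta \tilde E \rangle = \langle E, \tilde E\rangle^\ast$. We call an interferometer \emph{balanced} for mode $m$ if there is an antiunitary $\Theta$ which commutes with the time delays and satisfies
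\begin{equation}
\label{eqn:balance}
\Theta \W = \W \Theta, \quad
\Theta E_{in} = E_{in}, \quad
\Theta u_m = \eta_m u_m \Theta
\end{equation}
with $\eta_m = \pm 1$.

These conditions imply $\Theta \mathbb{G}(s^\ast) = \mathbb{G}(s) \Theta$, and hence $\Theta E_0 = E_0$ and $\Theta v_m = \eta_m v_m$. For two modes balanced by the same $\Theta$,
\begin{align}
G_{mm'}(s^\ast)^\ast &= \langle \Theta v_m, \Theta \mathbb{G}(s^\ast) v_{m'} \rangle \nonumber \\
 &= \eta_m \eta_{m'} G_{mm'}(s)
\end{align}
and equation \ref{eqn:K} becomes the selection rule
\begin{equation}
\label{eqn:rule}
K_{mm'}(s) = \frac{4ik}{c} \left( 1 - \eta_m \eta_{m'} \right) G_{mm'}(s) .
\end{equation}
In particular, a balanced mode has
\begin{equation}
\label{eqn:zero}
K_{mm}(s) = 0 \ \mbox{ for all } s, \qquad \R_m = 0
\end{equation}
whatever its frequency, its quality factor or the optical power.

The result extends to large amplitudes. Suppose that mode $m$ alone moves, with periodic amplitude $A(t)$. Equation \ref{eqn:field} has a unique periodic solution $E[A]$, because its right-hand side is a contraction in the mean square over one period. Applying $\Theta$ to that equation shows that $\Theta E[A] = E[-\eta_m A]$, so by equation \ref{eqn:force}
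\begin{equation}
F_m[A] = \eta_m F_m[-\eta_m A] .
\end{equation}
If $\eta_m = -1$ the force vanishes. If $\eta_m = 1$ and the motion is sinusoidal, changing the sign of $A$ is a shift by half a period, so the force contains only even harmonics. In neither case does the light do any net work on a sinusoidal vibration of the mode.

\section{Balanced Optical Systems}
\label{sec:Systems}

It remains to find systems which are balanced for every mode. On the mechanical side we ask only that each mirror, with its attachments, have a plane of symmetry which contains its axis. A test-mass suspended from two equal ears has such a plane by design.

Let $X$ and $Y$ be coordinates on the mirror's face, and let $\sigma$ be the reflection $X \to -X$. The modes can be chosen even or odd, and are necessarily so when their frequencies are distinct. We write
\begin{equation}
\label{eqn:parity}
u_m(\sigma \vec r) = \eta_m u_m(\vec r)
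\end{equation}
since this parity will turn out to be the $\eta_m$ of equation \ref{eqn:balance}.

\subsection{An Example: Twin Fabry Perot Cavities}
\label{sec:Twin}

Let two beams, each of power $P/2$, run side by side between mirrors A and B, a distance $L$ apart. The beams are centered at $X = \pm d$, and each has its own spherical facet on each mirror. The facets of the first cavity have radii $R$ and $g$-factors $g = 1 - L/R$. We give those of the second cavity the opposite $g$-factors,
\begin{equation}
\label{eqn:dual}
g' = -g, \qquad \frac{1}{R} + \frac{1}{R'} = \frac{2}{L} .
\end{equation}

The spot sizes depend only on $g_A g_B$ and $g_A/g_B$, so the two cavities have the same mode profiles on the mirrors. Describing the second beam in reflected coordinates, equation \ref{eqn:parity} then gives $B'_{m,n} = \eta_m B_{m,n}$. The one-way Gouy phases, on the other hand, are $\phi_G$ and $\pi - \phi_G$. With the pumps resonant, the transfer coefficients for a HOM of order $O_n$ are
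\begin{align}
G_n^\pm &= \left[ 1 - r_A r_B \, e^{2i(O_n \phi_G \mp \omega_m L/c)} \right]^{-1} \nonumber \\
G_n'^{\,\pm} &= \left[ 1 - r_A r_B \, e^{2i(-O_n \phi_G \mp \omega_m L/c)} \right]^{-1}
 = G_n^{\mp\ast}
\end{align}
where $r_A$ and $r_B$ are the amplitude reflectivities. It follows that
\begin{equation}
\R_m \propto \sum_n B_{m,n}^2 \, \re \! \left[ G_n^- - G_n^+ + G_n'^{\,-} - G_n'^{\,+} \right] = 0
\end{equation}
term by term.

For instance, in the arm cavity studied in \cite{Evans2010} the TEM11 mode damps at $27.4\unit{kHz}$ and amplifies at $47.7\unit{kHz}$. In the twin it amplifies at $27.4\unit{kHz}$ and damps at $47.7\unit{kHz}$, with the same strengths. Each of the two is an ordinary stable cavity, and $\phi_G$ may be chosen freely.

\subsection{An Example: Astigmatic Cavity}
\label{sec:Astig}

The same effect can be had with one centered beam, by letting its two transverse directions play the parts of the two cavities. Make the mirrors astigmatic, with principal axes $\xi_{1,2} = (Y \pm X)/\sqrt 2$ at $45^\circ$ to the plane of symmetry, and with $g$-factors $g$ along $\xi_1$ and $-g$ along $\xi_2$.

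The spots on the mirrors are still round. The round-trip phase of TEM$pq$ relative to the pump is $2(p-q)\phi_G$, so that $G_{pq}^\pm = G_{qp}^{\mp\ast}$. Since $\sigma$ exchanges $\xi_1$ and $\xi_2$, we also have $B_{m,pq} = \eta_m B_{m,qp}$. The contributions of TEM$pq$ and TEM$qp$ therefore cancel, and again $\R_m = 0$.

This design needs no additional mirror area, but the modes TEM$pp$ resonate together with the pump, which makes the beam sensitive to figure errors.

In \ref{sec:Limits} we show that these examples are the best available in two respects. First, any interferometer which damps a given surface shape at some frequency must amplify it at another, so zero gain is the best that can be guaranteed at all frequencies. Second, a single TEM00 beam in a Gaussian cavity can give that guarantee for all even and odd shapes only if a second order mode resonates with the pump. The second beam of section \ref{sec:Twin} is what removes this degeneracy.

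\section{Diffraction Losses and Recycling}
\label{sec:Diffraction}

Finite apertures change the shapes, frequencies and losses of the HOMs \cite{Cohen2021}, and recycling cavities add narrow resonances \cite{Evans2010,Green2017}. We now show that neither spoils the cancellation, by constructing $\Theta$ for a complete interferometer.

The Fresnel kernel for a path of length $L_x$ is
\begin{gather}
i e^{-ikL_x} \, e^{-ikr^2/2L_x} \, F_x(\vec r, \vec r\,') \, e^{-ikr'^2/2L_x} \nonumber \\
F_x(\vec r, \vec r\,') = \frac{k}{2\pi L_x} \, e^{ik \, \vec r \cdot \vec r\,' / L_x} .
\end{gather}
We absorb the constant and quadratic phases into the optics at the ends of the path, which leaves all intensities unchanged. Then
\begin{equation}
\W = \mathbb{M} \, \mathbb{F}
\end{equation}
where $\mathbb{F}$ is diagonal with entries $F_x$, and the entries of the mirror matrix $\mathbb{M}$ are functions of $\vec r$. For reflection inside an arm, the entry is a constant times
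\begin{equation}
\label{eqn:screen}
t(\vec r) \, e^{-ik g r^2 / L}
\end{equation}
where the real function $t$ describes the aperture.

We allow any apertures and figures for which $\mathbb{M}(-\vec r) = \mathbb{M}(\vec r)$, with $\vec r$ measured from the beam axis. Light which misses its aperture is counted as lost.

Define the \emph{dual} interferometer to have the same path lengths and
\begin{equation}
\mathbb{M}' = \mathbb{M}^\ast, \qquad \W' = \mathbb{M}' \, \mathbb{F}
\end{equation}
where $\ast$ conjugates each entry or kernel without transposing. Only phases are changed, so the dual has the same transmissions and apertures. It differs in mirror figures, lens powers and microscopic tunings. For the arms, equation \ref{eqn:screen} shows that the change is $g' = -g$, as in equation \ref{eqn:dual}.

Let $\Pi$ be the inversion $\vec r \to -\vec r$. It commutes with $\mathbb{M}$ and $\mathbb{F}$, and $\mathbb{F}^\ast = \mathbb{F}\,\Pi$, so that
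\begin{equation}
\label{eqn:agresti}
\W^\ast = \W' \, \Pi .
\end{equation}
For a two-mirror cavity this is the duality relation of \cite{Agresti2012}.

To remove $\Pi$, note that the optics of a recycled Fabry Perot Michelson, joined by the beam paths, form a tree. They can therefore be colored black and white so that every path joins opposite colors, and we choose the mirror of interest to be white. Let $J$ act as $\Pi$ on fields leaving black optics, and as the identity on the others. Every step changes the color, so $J \W' = \W' \Pi J$, and equation \ref{eqn:agresti} becomes\footnote{If diffraction along a short path is neglected, as is done in \cite{Evans2010} between the beam-splitter and the arms, then $F_x$ is the identity. Equation \ref{eqn:J} still holds when the two ends of that path are given the same color.}
\begin{equation}
\label{eqn:J}
J \, \W^\ast J = \W' .
\end{equation}

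Now let the interferometer and its dual share their test-masses as in section \ref{sec:Twin}, with the dual laid out in reflected coordinates. Drive them with inputs $E_{in}$ and $E'_{in} = J E_{in}^\ast$, which have equal power and equal mode matching.\footnote{The two beams do not interfere, so their relative phase is immaterial.} On the pair of fields we define
\begin{equation}
\label{eqn:Theta}
\Theta \, (E, E') = (J E'^\ast, \, J E^\ast) .
\end{equation}
This operator commutes with the delays because the path lengths are equal, and with the pair $(\W, \W')$ by equation \ref{eqn:J}. It leaves the input unchanged. On the white mirror $J$ is the identity, and a mechanical mode multiplies the two fields by $(u_m, \eta_m u_m)$. Exchanging the fields multiplies this pair by $\eta_m$, which is the last condition of equation \ref{eqn:balance}.

Since any test-mass may be taken to be white, we have our main result. \emph{When an interferometer and its dual are placed symmetrically on shared symmetric test-masses, and are driven equally, every mode of every test-mass has $\R_m = 0$.} No truncation in optical or mechanical mode order has been made.

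The astigmatic design extends in the same way. There the $r^2$ of equation \ref{eqn:screen} is replaced by $\xi_1^2 - \xi_2^2 = 2XY$, which is odd under $\sigma$. With symmetric apertures and real constant factors, as for tuned cavities, an interferometer made of such elements has $\mathbb{M}(\sigma \vec r) = \mathbb{M}(\vec r)^\ast$. Then $\sigma \W' \sigma = \W$, and $\Theta E = \sigma J E^\ast$ satisfies equation \ref{eqn:balance} for any input which it leaves unchanged.

\subsection{An Example: Advanced LIGO}
\label{sec:aLIGO}

The Advanced LIGO arms \cite{aLIGO} have $L = 3994.5\unit{m}$ and
\begin{align*}
R_A &= 1934\unit{m} & g_A &= -1.0654 \\
R_B &= 2245\unit{m} & g_B &= -0.7793
\end{align*}
where A is the input mirror. Equation \ref{eqn:dual} gives the dual radii
\begin{align*}
R_A' &= -61.1\unit{km} & R_B' &= 18.1\unit{km}
\end{align*}
the first of which is slightly convex. The one-way Gouy phases used in \cite{Evans2010} for the arms, the power recycling cavity and the signal recycling cavity become
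\begin{equation*}
156^\circ \to 24^\circ, \qquad 25^\circ \to 155^\circ, \qquad 20^\circ \to 160^\circ .
\end{equation*}
By equation \ref{eqn:J}, the dual has the same spot sizes on the test-masses, diffraction losses, power build-up and bandwidth as the original.

The twin layout needs a second set of central optics, and mirrors wide enough for two apertures. Yaw of a mirror detunes the two cavities in opposite directions, so it must be controlled as tightly as length. The twin layout is thus an option for a new detector. The astigmatic layout, with principal radii $R$ and $R'$ on each mirror, would fit substrates of the present size. In either case the figure departs from mechanical symmetry by less than $8\,\mu$m over an aperture of radius $17\unit{cm}$, which we count among the imperfections treated below.

\section{Worst Case Analysis}
\label{sec:Worst}

Equation \ref{eqn:zero} is unaffected by drifts in the mechanical frequencies, or by any other change which respects the symmetry. Two routes to instability are left: different mechanical modes may drive each other, and the symmetry may be imperfect.

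The first route exists because modes of opposite parity, and modes of different mirrors, are still coupled by the off-diagonal part of $K$. Consider any finite set of modes, and define
\begin{gather}
a_m = \omega_m^2 \Big( 1 - \frac{1}{2Q_m^2} \Big), \quad
b_m = \frac{\omega_m^2}{Q_m} \sqrt{1 - \frac{1}{4Q_m^2}} \nonumber \\
N_{mm'} = \frac{|a_m - a_{m'}|}{\max(b_m, b_{m'})} .
\end{gather}
For nearby modes $N_{mm'} \simeq 2Q|\omega_m - \omega_{m'}|/\omega_m$ is their separation in mechanical half-widths. Let $\ell_m$ be any positive numbers such that
\begin{equation}
\label{eqn:ell}
|K_{mm'}(i\omega)| \le M \sqrt{b_m b_{m'} \ell_m \ell_{m'}}
\end{equation}
for all real $\omega$.\footnote{By equation \ref{eqn:K}, one may always take $\ell_m = 8k \|v_m\|^2 \sup_\omega \|\mathbb{G}(i\omega)\| / (c M b_m)$.} When one HOM dominates, $\ell_m$ can be taken close to the peak gain which the mode would have in an ordinary interferometer of the same total power.

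We show in \ref{sec:Derive} that the coupled equations \ref{eqn:motion} of a balanced interferometer are stable if
\begin{equation}
\label{eqn:stable}
(2 + \ell_m) \sum_{m' \ne m} \frac{\ell_{m'}}{N_{mm'}} < 1 \quad \mbox{for every } m .
\end{equation}
For two modes it is enough that $\ell_1 \ell_2 < N_{12}$. Neither statement relies on an expansion in the optical power. As an illustration, two modes near $30\unit{kHz}$ with $Q = 10^7$ and equal $\ell$ are stable up to $\ell = 250$ if they are $100\unit{Hz}$ apart, and up to $\ell = 25$ if they are $1\unit{Hz}$ apart. Coupled modes which coincide in frequency are not protected.

For a fixed set of distinct frequencies and a large common $Q$, we have $\ell_m \propto PQ$ and $N_{mm'} \propto Q$. Equation \ref{eqn:stable} then guarantees stability up to a power proportional to $Q^{-1/2}$, whereas the ordinary threshold $\R_m = 1$ is proportional to $Q^{-1}$. In this limit the place of the parametric gain is taken by
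\begin{equation}
\label{eqn:R2}
\R_m^{(2)} = \frac{Q}{M^2 \omega_m^2} \sum_{m' \ne m}
 \frac{\im \! \left[ K_{mm'} K_{m'm} \right]}{\omega_{m'}^2 - \omega_m^2}
\end{equation}
with $K$ evaluated at $i\omega_m$. This is proportional to $P^2 Q$, so the exponent $-1/2$ is attained whenever some $\R_m^{(2)}$ is positive.

For the second route we use the modal description of \cite{Evans2010}, and allow the twins to differ in phases, losses, powers and overlaps. Write each transfer coefficient as $G = 1/(1-\rho)$, where $\rho$ is the amplitude for a first return to the mirror through the whole interferometer. Passivity gives $|\rho|<1$, so that
\begin{equation}
H = G - \frac12 = \frac{1+\rho}{2(1-\rho)}
\end{equation}
has a positive real part. Replacing $G$ by $H$ does not change equation \ref{eqn:R}. Pairing each lower sideband with the upper sideband of the same HOM in the other beam, we obtain
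\begin{equation}
\R_m = \sum_j \left( \R_j^- - \R_j^+ \right), \qquad \R_j^\pm \ge 0 .
\end{equation}
The two terms of pair $j$ are a common constant times $w \, \re H$ and $w' \, \re H'$, where the weights $w$ and $w'$ are the beam power times $B_{m,n}^2$.

We measure the asymmetry of a pair by
\begin{equation}
\delta_j = \left| \frac{\rho - \rho'^\ast}{1 - \rho\rho'} \right|
 = \left| \frac{H - H'^\ast}{H + H'} \right|, \quad
\beta_j = \frac{|w - w'|}{w + w'} .
\end{equation}
The numbers $H - H'^\ast$ and $H + H'$ have the same imaginary part, and the first has the smaller real part in magnitude. Hence $|\re H - \re H'| \le \delta_j (\re H + \re H')$. For positive numbers $(x-y)/(x+y) = \tanh[\frac12 \ln (x/y)]$, and $|\tanh|$ is subadditive, so the two asymmetries at worst add:
\begin{equation}
\label{eqn:tol}
|\R_m| \le \sum_j (\delta_j + \beta_j) \left( \R_j^- + \R_j^+ \right) .
\end{equation}
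As each beam carries half of the power, $\R_j^- + \R_j^+$ is of the size which that resonance would contribute in an ordinary interferometer. The resonance is thus suppressed by the factor $\delta_j + \beta_j$.

An error $\vartheta$ in the phase of $\rho$ gives $\delta_j \le |\vartheta| / (1 - |\rho|^2)$. For an isolated Advanced LIGO arm $1 - |\rho|^2 \ge 0.014$, so $\delta_j \le 0.1$ when $|\vartheta| \le 1.4 \times 10^{-3}$. This means matching the paired optical resonances to $8\unit{Hz}$, or for a third order HOM, holding $R_B$ to about $0.2\unit{m}$. Recycling can reduce $1 - |\rho|^2$, and with it the tolerance, by about two orders of magnitude.

These tolerances are tighter than polishing errors, and would require active control of the mirror figure. The setting to be maintained, however, is the same for all mechanical modes.

\section{Conclusions}

Cancellation between the scattering sidebands can be extended to every optical mode by a symmetry. An interferometer which shares symmetric test-masses with its dual has zero parametric gain for every mechanical mode, with recycling and diffraction included. The instability which remains requires two or more mechanical modes, and for distinct frequencies its threshold scales as $Q^{-1/2}$ instead of $Q^{-1}$.

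These results are analytic. We have not modeled the mechanical spectrum, figure errors or noise of a particular detector, and in practice the suppression will be limited by asymmetries such as those in equation \ref{eqn:tol}. Since the method is purely optical, whatever suppression it provides multiplies that of mechanical dampers.

\appendix

\section{Comparison with Previous Works}
\label{sec:Comparison}

The feedback description and the scattering matrices used here are those of \cite{Evans2010}, and equation \ref{eqn:K} is their direct extension to several mechanical modes and mixed optical modes. Later numerical studies of recycling \cite{Green2017} and of finite mirrors \cite{Cohen2021} refine the value of $\R_m$ for ordinary designs. Collective gain of nearly degenerate mechanical modes is also known \cite{Kipf2014}. Equations \ref{eqn:stable} and \ref{eqn:R2} concern the different situation in which it is the only gain present.

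Kells and D'Ambrosio \cite{Kells2002} found the cancellation for scattering within the TEM00 family. Braginsky, Strigin and Vyatchanin \cite{Braginsky2002} pointed out that for HOMs the two sidebands generally have both unequal detunings and unequal overlaps. In our construction, duality makes the detunings equal and the parity of the mechanical modes makes the overlaps equal. The confocal cavity is the self-dual case $g = 0$, in which all even order modes resonate with the pump.

An auxiliary cavity which damps the mirror was proposed in \cite{Tranquilizer}, and it was shown in \cite{Miao2008} that tuning the Gouy phase can turn a three-mode interaction from amplification to cooling. Closest in spirit are the paired carriers of \cite{Rehbein2008,Korobko2015}, in which equal powers and opposite detunings cancel the optical spring acting on the mirror position. Those carriers share the same mirror surfaces, so their transverse spectra are shifted rather than reflected, and the HOM contributions do not cancel.

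The duality itself is classical for spherical mirrors \cite{Gordon1964}. It was proved for general inversion-symmetric mirrors by Agresti, Chen, D'Ambrosio and Savov \cite{Agresti2012}, who used it to compare the two cavities as alternative designs. To our knowledge, operating the two together to cancel PI has not been proposed before.

\section{Limits on Other Designs}
\label{sec:Limits}

Fix an interferometer and a surface shape $u_m$. By equation \ref{eqn:R}, the sign of the gain at frequency $\omega$ is that of
\begin{equation}
D(\omega) = \re \! \left[ G_{mm}(-i\omega) - G_{mm}(i\omega) \right] .
\end{equation}
The series $\mathbb{G} = \sum_j \mathbb{S}^j$ converges uniformly on the imaginary axis, and each term is a finite sum of exponentials in $\omega$. Thus $D$ is an odd, uniformly almost periodic function. Unless it vanishes identically it is positive at some real $\omega$, and by almost periodicity it is then positive at some $\omega > 0$. For a single cavity this happens in every free spectral range. Therefore $\R_m \le 0$ at all frequencies implies $\R_m = 0$ at all frequencies.

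Next consider one cavity without apertures, with round-trip time $\tau$ and round-trip amplitude $0<r<1$, pumped on a TEM00 resonance. Let its modes on the mirror be Hermite-Gauss functions of some linear coordinates $\xi_1$ and $\xi_2$, scaled to the spot size, with round-trip phases $p\theta_1 + q\theta_2$. The shape $u = \alpha_1 \xi_1 + \alpha_2 \xi_2$ scatters only into TEM10 and TEM01, and summing the geometric series gives
\begin{equation}
D \propto \sum_{j \ge 1} r^j
 \left( \alpha_1^2 \sin j\theta_1 + \alpha_2^2 \sin j\theta_2 \right) \sin j\omega\tau .
\end{equation}
If no even or odd shape is amplified at any frequency, the bracket must vanish for all $j$, both for $u = X$ and for $u = Y$.

One solution is $\sin\theta_1 = \sin\theta_2 = 0$, in which case TEM20 resonates with the pump. Otherwise, say $\sin\theta_1 \ne 0$. Since $X$ and $Y$ are independent, one of them has $\alpha_1 \ne 0$. For that shape, $j = 1$ gives
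\begin{equation}
\alpha_2^2 \sin\theta_2 = -\alpha_1^2 \sin\theta_1 \ne 0
\end{equation}
and $j = 2$ then gives $\cos\theta_2 = \cos\theta_1$. Hence $\theta_2 = -\theta_1$ modulo $2\pi$, and TEM11 resonates with the pump. The $j=1$ condition now requires $\alpha_1^2 = \alpha_2^2$ for both shapes, so $X$ and $Y$ are proportional to $\xi_1 \mp \xi_2$. This is the design of section \ref{sec:Astig}, up to rescaling of $X$ and $Y$.

\section{Detailed Derivation of the Stability Condition}
\label{sec:Derive}

Let $d_m(s) = (s^2 + \omega_m s/Q_m + \omega_m^2)/b_m$, with $Q_m > 1/2$. Expanding the square shows that
\begin{equation}
|d_m(i\omega)|^2 = 1 + y_m^2, \qquad y_m = \frac{\omega^2 - a_m}{b_m} .
\end{equation}
The triangle inequality gives $|y_m| + |y_{m'}| \ge N_{mm'}$. Together with $(1+y^2)(1+y'^2) \ge (|y| + |y'|)^2$, this implies that at every real $\omega$
\begin{equation}
\label{eqn:dd}
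|d_m d_{m'}| \ge N_{mm'}, \quad
\max(|d_m|, |d_{m'}|) \ge \tfrac12 N_{mm'} .
\end{equation}

Replace $K$ by $\mu K$ in equation \ref{eqn:motion}, with $0 \le \mu \le 1$. At $\mu = 0$ the determinant has no roots with $\re s \ge 0$. Since $K$ is analytic and bounded in that half-plane, a root can enter it only by crossing the imaginary axis.

Suppose then that there is a nonzero solution at $s = i\omega$, and put $\zeta_m = \sqrt{b_m \ell_m} \, |A_m|$ and $Z = \sum_m \zeta_m > 0$. Because $K_{mm} = 0$, equations \ref{eqn:motion} and \ref{eqn:ell} give
\begin{equation}
|d_m| \, \zeta_m \le \ell_m (Z - \zeta_m) .
\end{equation}
Solving for $\zeta_m$ and summing over $m$ leads to a contradiction if
\begin{equation}
\label{eqn:test}
\sum_m \frac{\ell_m}{\ell_m + |d_m(i\omega)|} < 1 .
\end{equation}
The system is therefore stable when equation \ref{eqn:test} holds for all $\omega$. For two modes it reads $\ell_1 \ell_2 < |d_1 d_2|$, which follows from $\ell_1 \ell_2 < N_{12}$.

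In general, let $m$ be the mode with the smallest $|d_m|$ at the given $\omega$. Equation \ref{eqn:test} holds if
\begin{equation}
\Big( 1 + \frac{\ell_m}{|d_m|} \Big) \sum_{m' \ne m} \frac{\ell_{m'}}{|d_{m'}|} < 1 .
\end{equation}
By equation \ref{eqn:dd}, the left-hand side is no larger than that of equation \ref{eqn:stable}, which proves that condition.

Finally, take distinct frequencies and a common $Q$, and note that $K \propto P$. At $P = 1/Q = 0$ the determinant has a simple root at $i\omega_m$, which is therefore analytic in $P$ and $1/Q$ nearby. Eliminating the other modes from equation \ref{eqn:motion}, and using $K_{mm} = 0$, this root satisfies
\begin{equation}
M b_m d_m(s) = \sum_{m' \ne m} \frac{K_{mm'}(s) K_{m'm}(s)}{M b_{m'} d_{m'}(s)} + O(P^3) .
\end{equation}
To leading order $b_m d_m = 2i\omega_m (s - i\omega_m + \omega_m/2Q)$ and $b_{m'} d_{m'} = \omega_{m'}^2 - \omega_m^2$, so that
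\begin{equation}
\re s = \frac{\omega_m}{2Q} \left( \R_m^{(2)} - 1 \right)
 + O\Big( P^3 + \frac{P^2}{Q} + \frac{1}{Q^2} \Big)
\end{equation}
with $\R_m^{(2)}$ given by equation \ref{eqn:R2}. For $P \propto Q^{-1/2}$ the remainder is $O(Q^{-3/2})$. Instability thus begins where the largest $\R_m^{(2)}$ equals $1 + O(Q^{-1/2})$.

\begin{thebibliography}{99}

\bibitem{Braginsky2001} V.B. Braginsky, S.E. Strigin, S.P. Vyatchanin, Phys. Lett. A 287 (2001) 331.

\bibitem{Evans2015} M. Evans et al., Phys. Rev. Lett. 114 (2015) 161102.

\bibitem{Maisenbacher2026} L. Maisenbacher, A. Singh, I.M. Pope, H. M\"uller, Phys. Rev. Lett. 137 (2026) 203603.

\bibitem{Evans2010} M. Evans, L. Barsotti, P. Fritschel, Phys. Lett. A 374 (2010) 665; arXiv:0910.2716.

\bibitem{Blair2017} C. Blair et al., Phys. Rev. Lett. 118 (2017) 151102.

\bibitem{Hardwick2020} T. Hardwick et al., Class. Quantum Grav. 37 (2020) 205021.

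\bibitem{Pan2026} J. Pan et al., arXiv:2606.27643.

\bibitem{Biscans2019} S. Biscans et al., Phys. Rev. D 100 (2019) 122003.

\bibitem{Matsko2016} A.B. Matsko, M.V. Poplavskiy, H. Yamamoto, S.P. Vyatchanin, Phys. Rev. D 93 (2016) 083010.

\bibitem{Kells2002} W. Kells, E. D'Ambrosio, Phys. Lett. A 299 (2002) 326.

\bibitem{Braginsky2002} V.B. Braginsky, S.E. Strigin, S.P. Vyatchanin, Phys. Lett. A 305 (2002) 111; arXiv:gr-qc/0209064.

\bibitem{Gordon1964} J.P. Gordon, H. Kogelnik, Bell Syst. Tech. J. 43 (1964) 2873.

\bibitem{Agresti2012} J. Agresti, Y. Chen, E. D'Ambrosio, P. Savov, J. Opt. Soc. Am. A 29 (2012) 1818; arXiv:gr-qc/0511062.

\bibitem{Cohen2021} D. Cohen et al., arXiv:2102.11070.

\bibitem{Green2017} A.C. Green et al., Class. Quantum Grav. 34 (2017) 205004; arXiv:1704.08595.

\bibitem{aLIGO} J. Aasi et al., Class. Quantum Grav. 32 (2015) 074001.

\bibitem{Kipf2014} T. Kipf, G.S. Agarwal, arXiv:1409.7226.

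\bibitem{Tranquilizer} V.B. Braginsky, S.P. Vyatchanin, Phys. Lett. A 293 (2002) 228.

\bibitem{Miao2008} H. Miao et al., Phys. Rev. A 78 (2008) 063809; arXiv:0802.3534.

\bibitem{Rehbein2008} H. Rehbein et al., Phys. Rev. D 78 (2008) 062003.

\bibitem{Korobko2015} M. Korobko, N. Voronchev, H. Miao, F.Ya. Khalili, Phys. Rev. D 91 (2015) 042004; arXiv:1409.6458.

\end{thebibliography}

\end{document}
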